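# Sparseness of currents tangent to a distribution, by flows and Fubini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti, Massaccesi and Stepanov proved that a normal $k$-current tangent to a $C^1$ distribution of $k$-planes is at least $d$-dimensional wherever the distribution and its first commutators span $d$ dimensions. Their proof uses decomposability bundles and the De Philippis–Rindler theorem. We give a short proof that needs only flows of $C^1$ vector fields and basic measure theory. It yields a stronger conclusion. It also extends to commutators of all orders, which solves an open problem from their paper.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be open and let $V$ be a $C^1$ distribution of $k$-planes on $\Omega$. Let $\widehat V(x)$ be the span of $V(x)$ and of the brackets $[X,Y](x)=(DY\,X-DX\,Y)(x)$ of $C^1$ vector fields tangent to $V$. Put
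$$\Omega_d=\{x\in\Omega:\dim\widehat V(x)\ge d\},\qquad N(V)=\Omega_{k+1}.$$
Thus $N(V)$ is the set where $V$ is not involutive. If $X_1,\dots,X_k$ is a local $C^1$ frame of $V$, the Leibniz rule shows that $\widehat V$ is spanned by the $X_i$ and the $[X_i,X_j]$. In particular each $\Omega_d$ is open.

Let $T$ be a normal $k$-current in $\Omega$. Write $T=\tau\mu$ and $\partial T=\tau'\mu'$, where $\mu,\mu'$ are finite positive measures and the multivector densities $\tau,\tau'$ are nonzero almost everywhere. We say that $T$ is *tangent to $V$* if $\tau(x)\in\bigwedge_kV(x)$ for $\mu$-a.e. $x$.

A Borel set $E$ is *purely $d$-unrectifiable* if $\mathcal H^d(E\cap M)=0$ for every $d$-dimensional $C^1$ submanifold $M$. We do not assume that $\mathcal H^d(E)$ is finite.

We write $\mathcal I^d$ for the integral geometric measure, with any exponent. A Borel set $E$ is $\mathcal I^d$-null if and only if $\mathcal H^d(p_WE)=0$ for almost every $d$-plane $W$, where $p_W$ is the orthogonal projection [Fe, 2.10.5]. In particular $\mathcal I^d\ll\mathcal H^d$.

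**Theorem 1.** *Let $T$ be a normal $k$-current tangent to $V$, and let $k\le d\le n$. Then:*

*(i) $\mu\llcorner N(V)\ll\mu'$.*

*(ii) $\mu(E)=0$ for every purely $d$-unrectifiable Borel set $E\subset\Omega_d$. In particular, $\mu\llcorner\Omega_d\ll\mathcal I^d\ll\mathcal H^d$.*

*(iii) $\mu'\llcorner\Omega_d\ll\mathcal H^{d-1}$.*

### Previous results

Apart from the first sentence of (ii), this is the main theorem of Alberti, Massaccesi and Stepanov [AMS, Theorem 1.3]. They state it on the sets $N(V,d)=\{\dim\widehat V=d\}\subset\Omega_d$. It implies their Frobenius theorem for integral currents [AMS, Theorem 1.1], which was announced in [AMs] and of which a first version is due to Massaccesi [Ma].

The proof in [AMS] is the only proof of the full theorem that I know. For (ii), it shows that the decomposability bundle of $\mu$ contains $\widehat V$, using the results of Alberti and Marchese [AMr] on normal currents. It then pushes this bundle forward under generic projections and applies the theorem of De Philippis and Rindler [DR]. For (iii), it uses these results again, together with a homotopy formula and a differentiation argument. There is now an alternative proof of the De Philippis–Rindler theorem [AA, §4], which would replace one link of this chain.

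In [AMS, §1.10] the authors ask whether (ii) and (iii) hold with commutators of all orders. Alberti, Massaccesi and Merlo [AMM, §1.2] have announced a result in the full-rank case. It states that $\mu\ll\mathcal L^n$ if $V$ is smooth and bracket generating and the tangent current $T$ is Hölder continuous in mass under flows tangent to $V$. Related absolute continuity theorems in Carnot groups are obtained by PDE methods in [DMMPR, DGMV].

### What is new

1. **An elementary proof of Theorem 1** (§§2–4). It uses no decomposability bundle, no decomposition of currents into curves, no PDE estimate and no differentiation of measures. From the theory of currents it needs only the definitions.
2. **The statement on purely unrectifiable sets in (ii).** For $d<n$ this is stronger than absolute continuity with respect to $\mathcal I^d$, since such sets can have positive $\mathcal I^d$-measure.
3. **The extension to commutators of all orders** (Theorem 5), for every $d$ and with no constant-rank assumption. This solves the problem in [AMS, §1.10].

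The idea is that finiteness of the mass of $\partial T$ makes the coefficient measure of $T$ almost invariant under short flows tangent to $V$. A set of positive measure therefore overlaps all its images under short compositions of such flows. These compositions move points in $d$ independent directions, so by Fubini's theorem the set contains a substantial part of a $d$-dimensional surface.

Several ingredients have known models. Lemma 2 follows the usual proof of Steinhaus's theorem [St]. Passing from continuity under translations to absolute continuity goes back to Plessner [Pl]. Conjugated flows are the standard tool in the orbit theorem [Su]. The computation in §2 is a version, in an adapted frame, of the key identity of [AMS]. The idea in §4 of gaining one dimension along a flow also comes from [AMS]. No result of these papers is assumed below.

## 2. The boundary in an adapted frame, and proof of (i)

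**Localization.** It suffices to prove the assertions near each point $x_0\in\Omega_d$; note that $\Omega_k=\Omega$. Rotate so that $V(x_0)=\mathbb R^k\times\{0\}$. On a small ball $B\subset\Omega_d$ about $x_0$, the distribution is spanned by fields
$$X_i=\partial_i+\sum_{a>k}f_{ia}\,\partial_a\qquad(1\le i\le k),$$
and we may take $f_{ia}\in C^1_c(\mathbb R^n)$. Redefine $V$ outside $B$ as the span of these fields.

Replace $T$ by $\chi T$, where $\chi\in C_c^\infty(B)$ equals $1$ near $x_0$. This current is still normal, because
$$\partial(\chi T)(\alpha)=\partial T(\chi\alpha)-T(d\chi\wedge\alpha).$$
Nothing has changed near $x_0$. So we may assume that $\Omega=\mathbb R^n$ and
$$T=v\,\sigma,\qquad v=X_1\wedge\dots\wedge X_k,$$
where $\sigma$ is a finite signed measure with compact support in $\Omega_d$. The measures $|\sigma|$ and $\mu$ have the same null sets.

We have
$$[X_i,X_j]=\sum_{a>k}c_{ij}^a\,\partial_a,\qquad c^a_{ij}=X_if_{ja}-X_jf_{ia}.$$
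A vector of this form lies in $V$ only if it is zero. Hence $N(V)$ is the set where some $c^a_{ij}$ is nonzero.

**The components of $\partial T$.** For $a>k$ let $\theta_a=dx_a-\sum_if_{ia}\,dx_i$. For any $\varphi\in C^1(\mathbb R^n)$, the following identities hold after restriction to $V$:
$$\theta_a=0,\qquad d\varphi=\sum_{i\le k}(X_i\varphi)\,dx_i,\qquad d\theta_a=-\sum_{i<j\le k}c^a_{ij}\,dx_i\wedge dx_j .$$

Let $\omega$ run through the wedge products of $k-1$ distinct forms among $dx_1,\dots,dx_k,\theta_{k+1},\dots,\theta_n$. These products form a basis of the $(k-1)$-covectors at each point. The corresponding components of $\partial T$ are the finite signed measures $\nu_\omega=\langle\tau',\omega\rangle\mu'$, and $\sum_\omega|\nu_\omega|$ has the same null sets as $\mu'$.

Since $T$ and $\partial T$ are compactly supported measures, the identity $\partial T(\alpha)=T(d\alpha)$ extends by mollification to all $C^1$ forms. Taking $\alpha=\varphi\omega$ gives
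$$\int\varphi\,d\nu_\omega=\int\langle v,\ d\varphi\wedge\omega+\varphi\,d\omega\rangle\,d\sigma .$$
There are three cases.

(a) If $\omega$ has no factor $\theta_a$, it omits exactly one $dx_i$ with $i\le k$. Writing $\nu_i=\pm\nu_\omega$ with the appropriate sign, we get
$$\int X_i\varphi\,d\sigma=\int\varphi\,d\nu_i\qquad\text{for all }\varphi\in C^1(\mathbb R^n).\tag{1}$$

(b) If $\omega$ has exactly one factor $\theta_a$, it omits two forms $dx_i,dx_j$ with $i<j\le k$. Then $\nu_\omega=\pm c^a_{ij}\,\sigma$.

(c) If $\omega$ has two or more such factors, then $\nu_\omega=0$.

Consequently
$$\mu'\quad\text{and}\quad|\sigma|\llcorner N(V)+\sum_{i=1}^k|\nu_i|\quad\text{have the same null sets.}\tag{2}$$
This proves (i). ∎

From now on we use only (1) and (2).

## 3. Proof of (ii)

Let $\Phi^i_t$ be the flow of $X_i$. It is defined for all $t$ and is $C^1$ jointly in $(t,x)$. An *$\varepsilon$-move* is a composition
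$$g=\Phi^{i_1}_{t_1}\circ\dots\circ\Phi^{i_l}_{t_l}\qquad\text{with}\qquad|t_1|+\dots+|t_l|\le\varepsilon .$$

**Lemma 2.** *Let $K$ be compact with $|\sigma|(K)>0$. There is $\varepsilon>0$ such that $|\sigma|(K\cap g^{-1}K)>0$ for every $\varepsilon$-move $g$.*

*Proof.* Write $\|\cdot\|$ for the total variation norm. Let $C$ be an upper bound for all $\|\nu_i\|$ and all $\sup|X_i|$.

For $\varphi\in C_c^1(\mathbb R^n)$, the group law gives $\partial_t(\varphi\circ\Phi^i_t)=X_i(\varphi\circ\Phi^i_t)$. So (1) yields
$$\Big|\int(\varphi\circ\Phi_t^i-\varphi)\,d\sigma\Big|=\Big|\int_0^t\!\!\int\varphi\circ\Phi^i_u\,d\nu_i\,du\Big|\le C|t|\sup|\varphi| .$$
That is, $\|(\Phi^i_t)_\#\sigma-\sigma\|\le C|t|$. Pushforward by a homeomorphism preserves the total variation norm. By the triangle inequality, every $\varepsilon$-move therefore satisfies
$$\|g_\#\sigma-\sigma\|\le C\varepsilon,\qquad\sup_x|g(x)-x|\le C\varepsilon .$$

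The first bound gives $|\sigma|(g^{-1}K)=|g_\#\sigma|(K)\ge|\sigma|(K)-C\varepsilon$. By the second, both $K$ and $g^{-1}K$ lie in $K_\varepsilon=\{x:\operatorname{dist}(x,K)\le C\varepsilon\}$. Hence
$$|\sigma|(K\cap g^{-1}K)\ \ge\ 2|\sigma|(K)-C\varepsilon-|\sigma|(K_\varepsilon).$$
The right side tends to $|\sigma|(K)>0$ as $\varepsilon\to0$. ∎

**Lemma 3.** *Let $K\subset\Omega_d$ be compact and let $\varepsilon>0$. There are an open cube $Q$ in some $\mathbb R^m$ and a $C^1$ map $F:Q\times\mathbb R^n\to\mathbb R^n$ such that every $F_t=F(t,\cdot)$ is an $\varepsilon$-move and $D_tF$ has rank at least $d$ on $Q\times K$.*

*Proof.* Write $g^*Y=(Dg)^{-1}(Y\circ g)$. For a $C^1$ field $Y$ we have the usual formula
$$\frac{d}{ds}(\Phi^i_s)^*Y=(\Phi^i_s)^*[X_i,Y].\tag{3}$$
It needs only $C^1$ regularity. Indeed, $A(s)=D\Phi^i_s(x)$ solves $A'=DX_i(\Phi^i_sx)\,A$, and differentiating $A(s)^{-1}Y(\Phi_s^ix)$ gives (3).

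Put $Y_{ij}=(\Phi^i_s)^*X_j$ for $1\le i,j\le k$. By (3), $Y_{jj}=X_j$ and
$$\frac{Y_{ij}-X_j}{s}\longrightarrow[X_i,X_j]\qquad\text{uniformly on $K$ as }s\to0 .$$
The vectors $X_j$ and $[X_i,X_j]$ span at least $d$ dimensions at each point of the compact set $K$, and this is an open condition. So we can fix $0<s\le\varepsilon/(3k^2)$ such that the vectors $Y_{ij}(x)$ span at least $d$ dimensions for every $x\in K$.

For $t=(t_{ij})\in\mathbb R^{k^2}$, let $F_t$ be the composition, in any fixed order, of the $k^2$ maps
$$\Phi^i_{-s}\circ\Phi^j_{t_{ij}}\circ\Phi^i_s .$$
Each factor is the identity when $t_{ij}=0$, so $\partial F/\partial t_{ij}\,(0,x)=Y_{ij}(x)$. By continuity, $D_tF$ has rank at least $d$ on $Q\times K$, where $Q=(-\delta,\delta)^{k^2}$ and $\delta\le s$ is small. For $t\in Q$, the total time in $F_t$ is at most $3k^2s\le\varepsilon$. ∎

*Proof of (ii).* By inner regularity, it suffices to show that a compact set $K\subset\Omega_d$ with $|\sigma|(K)>0$ is not purely $d$-unrectifiable. Take $\varepsilon$ from Lemma 2 and then $F$ from Lemma 3. By Fubini's theorem,
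$$\int_K\mathcal L^m\{t\in Q:F(t,x)\in K\}\,d|\sigma|(x)=\int_Q|\sigma|(K\cap F_t^{-1}K)\,dt>0 .$$
So for some $x\in K$ the set $S=\{t\in Q:F(t,x)\in K\}$ has positive measure.

Cover $Q$ by countably many open subcubes, on each of which some fixed $d$ partial derivatives of $F(\cdot,x)$ are linearly independent. One of these cubes meets $S$ in positive measure. By Fubini's theorem, some slice of that cube parallel to the corresponding $d$ axes meets $S$ in positive $d$-dimensional measure. On this slice $F(\cdot,x)$ is an immersion, hence locally a $C^1$ diffeomorphism onto a $d$-dimensional submanifold. It maps $S$ into $K$. Thus $K$ meets one of these submanifolds in positive $\mathcal H^d$-measure, as required.

For the second sentence of (ii), we check that $\mathcal I^d$-null sets are purely $d$-unrectifiable. Suppose that $\mathcal H^d(E\cap M)>0$ for a $d$-dimensional $C^1$ submanifold $M$. Choose $y\in M$ such that every neighbourhood of $y$ meets $E\cap M$ in positive measure. For all $d$-planes $W$ close to $T_yM$, the map $p_W|_M$ is a diffeomorphism near $y$, so $\mathcal H^d(p_WE)>0$. Hence $\mathcal I^d(E)>0$. ∎

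## 4. Proof of (iii)

Since $\sigma$ is supported in $\Omega_d$, part (ii) gives $|\sigma|\ll\mathcal H^d\ll\mathcal H^{d-1}$. By (2) and inner regularity, it remains to show that $|\nu_i|(K)=0$ for each $i$ and each compact $K$ with $\mathcal H^{d-1}(K)=0$.

The flow of $X_i$ increases the coordinate $x_i$ at unit speed. Therefore the $C^1$ map $\pi(x)=\Phi^i_{-x_i}(x)$ is constant along flow lines. The closed set
$$Z=\pi^{-1}(\pi K)=\{\Phi^i_t(x):t\in\mathbb R,\ x\in K\}$$
contains $K$ and is a locally Lipschitz image of $\mathbb R\times K$.

We have $\mathcal H^d(\mathbb R\times K)=0$. To see this, cover $K$ by balls of radii $r_l<1$ with $\sum r_l^{d-1}$ small, and over the $l$-th ball cut a unit interval into $\lceil 1/r_l\rceil$ equal pieces. It follows that $\mathcal H^d(Z)=0$, and so $|\sigma|(Z)=0$.

Choose smooth functions $0\le\psi_l\le1$ converging pointwise to the indicator of the compact set $\pi K$. Then $\psi_l\circ\pi\to1_Z$ and $X_i(\psi_l\circ\pi)=0$. For $\varphi\in C^1(\mathbb R^n)$, apply (1) to $\varphi\cdot(\psi_l\circ\pi)$ and let $l\to\infty$. Dominated convergence gives
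$$\int_Z\varphi\,d\nu_i=\int_ZX_i\varphi\,d\sigma=0 .$$
Thus $\nu_i\llcorner Z=0$, and in particular $|\nu_i|(K)=0$. This completes the proof of Theorem 1. ∎

## 5. The Frobenius theorem for currents

The next corollary recovers Theorem 1.1, Corollary 1.4 and Theorem 1.7 of [AMS].

**Corollary 4.** *Let $T$ be a normal $k$-current tangent to $V$. The support of $T$ is disjoint from $N(V)$ in each of the following cases:*

*(a) $\mu$ is concentrated on a purely $(k+1)$-unrectifiable set, for instance an $\mathcal I^{k+1}$-null set;*

*(b) $T$ is rectifiable, for instance integral;*

*(c) $\mu$ and $\mu'$ are mutually singular, for instance when $\partial T=0$.*

*Moreover, the support of $T$ is disjoint from $N(V)$ if and only if $\tau'(x)\in\bigwedge_{k-1}V(x)$ for $\mu'$-a.e. $x$.*

*Proof.* Since $N(V)$ is open, it misses the support of $T$ exactly when $\mu(N(V))=0$. Case (a) is Theorem 1(ii) with $d=k+1$. Case (b) follows from (a), because $k$-rectifiable sets are $\mathcal H^{k+1}$-null. Case (c) follows from Theorem 1(i).

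The last assertion is local, so we use the frame of §2 on a neighbourhood where $\chi=1$. A $(k-1)$-vector lies in $\bigwedge_{k-1}V$ exactly when it is annihilated by every $\omega$ containing a factor $\theta_a$. By cases (b) and (c) of §2, this holds for $\tau'$ at $\mu'$-almost every point exactly when all the measures $c^a_{ij}\sigma$ vanish. That is equivalent to $\sigma\llcorner N(V)=0$. ∎

## 6. Commutators of all orders

Suppose that $V$ is of class $C^r$, where $1\le r\le\infty$. Let $V^{(r)}(x)$ be the span of $V(x)$ and of the values at $x$ of all brackets
$$[Z_1,[Z_2,\dots,[Z_p,Z_{p+1}]\dots]],$$
where $p\le r$ is a positive integer and the $Z_l$ are $C^r$ fields tangent to $V$. Then $V^{(1)}=\widehat V$. By the Jacobi identity, $V^{(\infty)}$ is spanned by the full Lie algebra generated by $V$. It is the distribution called $\overline V$ in [AMS, §1.10].

**Theorem 5.** *If $V$ is of class $C^r$, then parts (ii) and (iii) of Theorem 1 hold with $\Omega_d$ replaced by $\Omega_d^{(r)}=\{\dim V^{(r)}\ge d\}$.*

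*Proof.* The set $\Omega_d^{(\infty)}$ is the union of the sets $\Omega_d^{(r)}$ with $r$ finite, so we may assume $r<\infty$. In §2 we can take $f_{ia}\in C^r_c$. By the Leibniz rule, the fields $Z_l$ in the definition of $V^{(r)}$ may be restricted to $X_1,\dots,X_k$. In particular $\Omega_d^{(r)}$ is open.

Apart from openness, the definition of $\Omega_d$ entered the proofs of (ii) and (iii) only through Lemma 3. So it suffices to prove that lemma for compact $K\subset\Omega_d^{(r)}$.

For a $C^1$ field $Y$, formula (3) gives
$$\Delta_i^sY:=\frac{(\Phi^i_s)^*Y-Y}{s}=\int_0^1(\Phi^i_{su})^*[X_i,Y]\,du .$$
Suppose that $1\le q\le r$ and $Y_s\to Y$ in $C^q_{\rm loc}$ as $s\to0$. Then $[X_i,Y_s]\to[X_i,Y]$ in $C^{q-1}_{\rm loc}$. Also $\Phi^i_s\to\mathrm{id}$ in $C^r_{\rm loc}$, since the flow is jointly $C^r$. Hence $\Delta^s_iY_s\to[X_i,Y]$ in $C^{q-1}_{\rm loc}$. Applying this $p\le r$ times, we obtain
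$$\Delta^s_{i_1}\cdots\Delta^s_{i_p}X_j\longrightarrow[X_{i_1},[\dots,[X_{i_p},X_j]\dots]]\qquad\text{uniformly on }K .$$

The left side is a linear combination of fields $g^*X_j$, where $g$ is a word of length at most $r$ in the maps $\Phi^1_s,\dots,\Phi^k_s$. Counting the empty word, there are $m=k(1+k+\dots+k^r)$ pairs $(g,j)$, a number independent of $s$. As before, we can fix $0<s\le\varepsilon/((2r+1)m)$ such that these $m$ fields span at least $d$ dimensions at every point of $K$.

For $t=(t_{g,j})\in\mathbb R^m$, let $F_t$ be the composition, in any fixed order, of the maps
$$g^{-1}\circ\Phi^j_{t_{g,j}}\circ g .$$
Then $\partial F/\partial t_{g,j}\,(0,x)=(g^*X_j)(x)$. So $D_tF$ has rank at least $d$ on $Q\times K$, where $Q=(-\delta,\delta)^m$ and $\delta\le s$ is small. For $t\in Q$, the total time in $F_t$ is at most $(2r+1)ms\le\varepsilon$. ∎

**Example.** In $\mathbb R^n$ with $n\ge4$, let $V$ be spanned by
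$$\partial_1\qquad\text{and}\qquad\partial_2+x_1\partial_3+x_1^2\partial_4+\dots+x_1^{n-2}\partial_n .$$
Here $\dim\widehat V=3$ and $V^{(\infty)}=\mathbb R^n$ everywhere. For a normal $2$-current tangent to $V$, the theorem of [AMS] gives $\mu\ll\mathcal I^3$ and $\mu'\ll\mathcal H^2$. Theorem 5 gives $\mu\ll\mathcal L^n$ and $\mu'\ll\mathcal H^{n-1}$.

## References

[AA] A. Arroyo-Rabasa, A. Aussedat, *Quantified rigidity of $\mathcal A$-free Young measure concentrations*, arXiv:2606.16762 (2026).

[AMr] G. Alberti, A. Marchese, *On the differentiability of Lipschitz functions with respect to measures in the Euclidean space*, Geom. Funct. Anal. 26 (2016), 1–66.

[AMs] G. Alberti, A. Massaccesi, *On some geometric properties of currents and Frobenius theorem*, Rend. Lincei Mat. Appl. 28 (2017), 861–869.

[AMM] G. Alberti, A. Massaccesi, A. Merlo, *Frobenius theorem and fine structure of tangency sets to non-involutive distributions*, arXiv:2506.03715 (2025).

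[AMS] G. Alberti, A. Massaccesi, E. Stepanov, *On the geometric structure of currents tangent to smooth distributions*, J. Differential Geom. 122 (2022), 1–33; arXiv:1907.07456.

[DGMV] G. De Philippis, A. Gervani, A. Massaccesi, D. Vittone, *$\mathscr A$-free measures and the Rank-one Theorem in Carnot groups*, arXiv:2609.25895 (2026).

[DMMPR] G. De Philippis, A. Marchese, A. Merlo, A. Pinamonti, F. Rindler, *On the converse of Pansu's theorem*, Arch. Ration. Mech. Anal. 249 (2025), article 3.

[DR] G. De Philippis, F. Rindler, *On the structure of $\mathscr A$-free measures and applications*, Ann. of Math. 184 (2016), 1017–1039.

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[Ma] A. Massaccesi, *Currents with coefficients in groups, applications and other problems in Geometric Measure Theory*, Ph.D. thesis, Scuola Normale Superiore, Pisa, 2014.

[Pl] A. Plessner, *Eine Kennzeichnung der totalstetigen Funktionen*, J. Reine Angew. Math. 160 (1929), 26–32.

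[St] K. Stromberg, *An elementary proof of Steinhaus's theorem*, Proc. Amer. Math. Soc. 36 (1972), 308.

[Su] H. J. Sussmann, *Orbits of families of vector fields and integrability of distributions*, Trans. Amer. Math. Soc. 180 (1973), 171–188.
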